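\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\All{\mathcal{A}\ell\ell}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}
\def\ad{\operatorname{ad}}
\def\im{\operatorname{im}}
\def\one{\mathbf{1}}

\title[Free actions of $p$-groups of rank four]{On free actions of $p$-groups of rank four on products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 11$ be a prime and let $G$ be a finite $p$-group of rank four.
We show that the elements of order $p$ in $G$ generate a subgroup of order at most $p^9$.
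Unless this bound is attained, $G$ acts freely on a finite complex homotopy equivalent to a product of four spheres, as conjectured by Benson and Carlson.
When it is attained, five spheres suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rk(G)$ denote the largest rank of an elementary abelian subgroup of a finite group $G$.
Let $h(G)$ be the least $k$ such that $G$ acts freely and cellularly on a finite CW complex homotopy equivalent to a product of $k$ spheres.
By a theorem of Swan \cite{Swan}, $h(G)=1$ if $\rk(G)=1$.
The existence half of the rank conjecture of Benson and Carlson \cite{BC} asserts that $h(G)\leq\rk(G)$ in general.

For $p$-groups of rank two this was proved by Adem and Smith \cite[Theorem 4.12]{AS}.
For $p$-groups of rank three with $p$ odd it was announced by Jackson \cite{Jackson} and proved by Klaus \cite[Theorem 1.1]{Klaus}, and Yal\c{c}\i n \cite{Yalcin} later made the actions smooth.
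In higher rank it is known for special classes, for instance when $\rk(G)\leq\rk(Z(G))+1$ \cite[Theorem 4.11]{AS} or when $G$ has nilpotency class two \cite[Section 4]{Klaus}.
We know of no earlier result which applies to general $p$-groups of rank four.

In the method of Adem--Smith and Klaus the spheres are added one at a time, and each new sphere must lower the rank of the isotropy groups.
The obstacle is the Heisenberg group of order $p^3$.
If no subgroup of rank two has a fixed vector in a representation of this group, then its centre has none either, and this requirement can conflict with the ones coming from other isotropy groups; see \cite[Section 5]{Klaus}.
In rank four we avoid these conflicts by changing the order in which subgroups are removed, by inflating characters from quotients, and by allowing certain negative coefficients.

\begin{defn}
Let $\Omega(G)$ be the subgroup of a $p$-group $G$ generated by its elements of order $p$.
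A $p$-group $G$ of rank four is called \emph{extremal} if $|\Omega(G)|=p^9$.
\end{defn}

Our result is the following; its proof is in Section \ref{sec main}.

\begin{thm}\label{thm main}
Let $p\geq 11$ be a prime and let $G$ be a finite $p$-group of rank four.
Then $|\Omega(G)|\leq p^9$ and $h(G)\leq 5$.
If $G$ is not extremal then $h(G)\leq 4$.
\end{thm}

\begin{cor}\label{cor main}
Let $p\geq 11$.
If a finite $p$-group of rank four has non-cyclic centre, or has order at most $p^8$, then it acts freely on a finite complex homotopy equivalent to a product of four spheres.
\end{cor}

This falls short of the full conjecture in rank four in two respects.
Extremal groups exist, and Theorem \ref{thm general} gives $h(G)\leq4$ for them only under an extra condition, which can fail (Remark \ref{rem extremal}).
The primes $3,5,7$ are covered only when $\Omega(G)$ has exponent $p$ and class less than $p$, and we prove nothing for $p=2$.

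\section{Positive definite functions and spherical fibrations}

A function $\chi$ on a finite group $H$ is \emph{positive definite} if $\chi(x)=\langle\rho(x)\xi,\xi\rangle$ for a unitary representation $\rho$ and a vector $\xi$.
Such functions form a convex cone.
They remain positive definite under restriction to a subgroup, inflation from a quotient, and extension by zero from a subgroup.
A class function is positive definite if and only if it is a non-negative combination of irreducible characters.

For $K\leq H$, the sum $\sum_{x\in K}\chi(x)$ is $|K|$ times the squared length of the projection of $\xi$ to the $K$-fixed vectors.
We say that $\chi$ \emph{removes} $K$ if this sum is zero.
If a positive definite function on $H$ removes some subgroup of $H$, then it removes $H$.

The topological input is the following construction, which goes back to Connolly and Prassidis \cite{CP}.

\begin{prop}[Klaus, \"Unl\"u--Yal\c{c}\i n]\label{prop fibration}
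Let $G$ be a finite $p$-group and $X$ a connected finite $G$-CW complex.
Let $\chi$ be a class function on $G$ with $\chi(1)>0$, whose restriction to each isotropy group $G_x$ is the character of a complex representation $V_x$.
Then there is a finite $G$-CW complex $Y$, homotopy equivalent to $X\times S^n$ for some $n\geq3$, such that every isotropy group of $Y$ is contained in some $G_x$ and fixes a non-zero vector of $V_x$.
\end{prop}

This is established in the proof of \cite[Proposition 2.7]{Klaus} and in \cite[Section 4]{UY}.
The complex $Y$ is a finite model for the total space of a $G$-fibration over $X$ with fibres $S(V_x^{\oplus q})$, where $q$ is chosen so that the underlying fibration is trivial.

For the rest of this section, let $G$ be a finite $p$-group in which $\Omega=\Omega(G)$ has exponent $p$.
A \emph{family} is a non-empty collection of subgroups of $\Omega$ closed under taking subgroups and under conjugation in $G$.
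Let $\All$ be the family of all subgroups of $\Omega$, and let $\D_j$ be the family of those of order at most $p^j$.

\begin{defn}\label{def step}
For families $\F$ and $\F'$ we write $\F\succ\F'$ if there is a function $\chi\colon\Omega\to\QQ$ such that
\begin{enumerate}
\item $\chi(1)=1$, and $\chi(x^i)=\chi(x)$ whenever $p\nmid i$;
\item $\chi$ is positive definite on every $H\in\F$;
\item $\chi$ removes every $H\in\F\setminus\F'$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop tower}
If $\All=\F_0\succ\F_1\succ\dots\succ\F_k=\D_0$ then $h(G)\leq k$.
\end{prop}

\begin{proof}
We construct finite $G$-CW complexes $X_j$, homotopy equivalent to products of $j$ spheres, such that $G_x\cap\Omega\in\F_j$ for all $x\in X_j$.
Let $X_0$ be a point.
Suppose that $X_j$ has been constructed, and let $\chi$ be a function witnessing $\F_j\succ\F_{j+1}$.
Since both families are closed under conjugation, the average of the $G$-conjugates of $\chi$ is again such a function.
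So we may assume that $\chi$ is $G$-invariant.

Extend $\chi$ by zero to a class function on $G$.
It is positive definite on each $G_x$.
By condition (1), its inner products with the irreducible characters of $G_x$ are fixed by the Galois group, so they are rational.
Hence a positive multiple of $\chi$ restricts to a character of every $G_x$.
Let $X_{j+1}$ be the complex given by Proposition \ref{prop fibration}.
If $H$ is one of its isotropy groups, then $H\cap\Omega\in\F_j$ and $\chi$ does not remove $H\cap\Omega$.
Thus $H\cap\Omega\in\F_{j+1}$.

The isotropy groups of $X_k$ contain no element of order $p$, so the action on $X_k$ is free.
\end{proof}

All our functions will be of the following form.
We call a subgroup of order $p$ a \emph{line}.
Let $I\trianglelefteq M\leq\Omega$.
A \emph{weight} on $M/I$ is a function $w$ from the lines of $M/I$ to $\QQ$; when we describe a weight, all lines not mentioned have weight zero.
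Define
\[
\chi_w(x)=
\begin{cases}
1 & \text{if } x\in I,\\
-w(\langle xI\rangle)/(p-1) & \text{if } x\in M\setminus I,\\
0 & \text{if } x\notin M.
\end{cases}
\]
For $H\leq\Omega$ let $\overline H$ be the image of $H\cap M$ in $M/I$, and let $w(H)$ be the sum of the weights of the lines of $\overline H$.

\begin{lem}\label{lem weight}
The function $\chi_w$ removes $H$ if and only if $w(H)=1$.
If $w\geq0$ on the lines of $\overline H$ and $w(H)\leq1$, then $\chi_w$ is positive definite on $H$.
\end{lem}

\begin{proof}
The sum of $\chi_w$ over $H$ is $|H\cap I|\,(1-w(H))$.
Let $\delta$ be the characteristic function of the identity.
For a line $\ell$, let $\varphi_\ell$ be the average of the non-trivial linear characters of $\ell$, extended by zero.
It is positive definite, and its value at a generator of $\ell$ is $-1/(p-1)$.
On $\overline H$ we have
\[
\chi_w=(1-w(H))\,\delta+\sum_{\ell\leq\overline H}w(\ell)\,\varphi_\ell .
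\]
Now inflate to $H\cap M$ and extend by zero.
\end{proof}

For example, the constant weights $1/(p+1)$ and $1$ on $\Omega$ give
\begin{equation}\label{eq last steps}
\D_2\succ\D_1\succ\D_0 .
\end{equation}
Constant weights are the ones used by Klaus for abelian isotropy groups \cite[Section 4]{Klaus}.
The weights with values $1$ and $1/p$ which occur below are versions of the class function of Jackson and Klaus \cite[Section 3]{Klaus}.

\section{The Lie algebra of the elements of order $p$}\label{sec lie}

\begin{lem}\label{lem omega}
If $p\geq11$ and $G$ is a $p$-group of rank four, then $\Omega(G)$ has exponent $p$ and class less than $p$.
\end{lem}

\begin{proof}
Let $S$ be maximal among the subgroups of exponent $p$.
A maximal abelian normal subgroup of $S$ is self-centralizing and elementary abelian of rank at most four.
The quotient of $S$ by it is a $p$-subgroup of $GL_4(p)$, so $|S|\leq p^{10}$.

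Suppose that $g$ has order $p$ and normalizes $S$.
Then $|S\langle g\rangle|\leq p^{11}\leq p^p$, so $S\langle g\rangle$ is a regular $p$-group.
As it is generated by elements of order $p$, it has exponent $p$ \cite[III.10]{Huppert}, and so $g\in S$.
Hence $S=\Omega(N_G(S))$ is characteristic in $N_G(S)$.
It follows that $N_G(S)$ is self-normalizing, so $N_G(S)=G$ and $S=\Omega(G)$.
Its class is at most $9$.
\end{proof}

From now on we assume that $p$ is odd, that $G$ is a $p$-group of rank four, and that $\Omega=\Omega(G)$ has exponent $p$ and class less than $p$.
By Lazard's correspondence \cite[Chapter 10]{Khukhro}, the set $\Omega$ is a nilpotent Lie algebra $L$ over $\FF_p$, on which $G$ acts by automorphisms.
Subgroups, normal subgroups, quotients and abelian subgroups correspond to subalgebras, ideals, quotients and abelian subalgebras, and lines are the one-dimensional subspaces.
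In particular,
\begin{equation}\label{eq rank}
\text{$L$ has no abelian subalgebra of dimension $5$.}
\end{equation}

A subspace is called \emph{invariant} if it is $G$-invariant; it is then an ideal.
Since $G$ is a $p$-group, between invariant subspaces $U\subsetneq U'$ there is an invariant subspace of dimension $\dim U+1$, and it is central modulo $U$.
A nilpotent Lie algebra has subalgebras of all smaller dimensions.
Subalgebras of dimension two are abelian, and we call them \emph{planes}.
Those of dimension three are abelian or Heisenberg.

Fix invariant subspaces $V_1\subset V_2$ of dimensions $1$ and $2$, and let $C$ be the centralizer of $V_2$.
Then $V_1$ is central, $V_2\subset C$, and $\dim L/C\leq1$.
Consider the families
\[
\B=\{H\leq L : H\cap V_1=0\},\qquad
\A=\{K\leq C : K\cap V_2=0\}.
\]
Since $\dim L\geq4$, we may choose an invariant subspace $V_3=V_2+\FF_pu$ of $C$ of dimension $3$.
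It is abelian and $[L,V_3]\subseteq V_2$.
Let $N$ be its centralizer and set
\[
c=\dim C/N=\dim[C,u]\leq2,\qquad m=\dim N/V_3 .
\]

\begin{lem}\label{lem basic}
\begin{enumerate}
\item[(a)] If $H\in\B$ and $H\cap V_2\neq0$, then $H\cap V_2$ is a line and $H\subseteq C$.
\item[(b)] Two elements of $N$ which are linearly independent modulo $V_3$ do not commute.
\item[(c)] Let $K\in\A$. If $K\cap V_3\neq0$ then $K\subseteq N$. If $K\cap V_3=0$ then $\dim(K\cap N)\leq1$.
\item[(d)] $m\leq3$. Hence $\dim C\leq8$ and $\dim L\leq9$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we have $V_2=V_1+(H\cap V_2)$ and $[H,H\cap V_2]\subseteq H\cap V_1=0$.
The first part of (c) is proved in the same way.
Part (b) follows from \eqref{eq rank}, and it implies the second part of (c).

For (d) we may assume $m>0$.
Choose an invariant subspace $V_4=V_3+\FF_pe$ of $N$ of dimension $4$.
By (b), the map $n\mapsto[n,e]$ embeds $N/V_4$ in $V_3$.
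So $m\leq4$.
Since $V_3$ is central in $N$, the Jacobi identity gives $[[N,N],e]=0$, that is, $[N,N]\subseteq V_4$.

Suppose that $m=4$.
Let $a_1,a_2,a_3$ be a basis of $N$ modulo $V_4$ and write $[a_i,a_j]\equiv\lambda_{ij}e$ modulo $V_3$.
The Jacobi identity gives
\[
\lambda_{23}[a_1,e]+\lambda_{31}[a_2,e]+\lambda_{12}[a_3,e]=0,
\]
so all $\lambda_{ij}$ vanish.
The bracket is therefore a linear map $\Lambda^2(N/V_3)\to V_3$, whose kernel has dimension at least $3$.
By the Chevalley--Warning theorem the Pfaffian vanishes on a non-zero element of this kernel.
That element is decomposable, which contradicts (b).
\end{proof}

\begin{lem}\label{lem three cases}
For a suitable choice of $V_3$, at least one of the following holds.
\begin{enumerate}
\item[(I)] $\A$ contains no Heisenberg algebra.
\item[(II)] $c\leq1$.
\item[(III)] $c=2$ and $m=3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $K\in\A$ is Heisenberg, that $c=2$, and that $m\leq2$.
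We find a different $V_3$ which satisfies (II).
The subspace $[N,N]$ lies in $V_3$, has dimension at most one and is invariant.
So it is central, and as $c\neq0$ it lies in $V_2$.
In particular $K\not\subseteq N$.
By Lemma \ref{lem basic}(c), $\dim(K\cap N)\leq1$.

Since $c=2$, it follows that $K+N=C$ and that $K\cap N=\FF_pk$ is a line.
This line is an ideal of $K$, so it is central in $K$.
Thus $[C,k]=[N,k]\subseteq[N,N]$, and the invariant subspace
\[
Y=\{y\in C:[C,y]\subseteq[N,N]\}
\]
properly contains $V_2$.
Choose the new $V_3$ inside $Y$.
\end{proof}

In case (II) we need to know more when $V_2$ is not central.

\begin{lem}\label{lem W}
Suppose that $C\neq L$, that $c=1$, and that $\A$ contains a Heisenberg algebra.
Then $[C,V_3]=V_1$, and there is an ideal $W$ of $C$ with $V_3\subseteq W\subseteq N$ such that
\begin{enumerate}
\item[(a)] $\dim N/W\leq1$ and $[W,W]\cap V_2\subseteq V_1$;
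\item[(b)] every plane $K\in\A$ with $K\not\subseteq N$ meets $W$ in a line;
\item[(c)] the images of these planes in $C/W$ form a set of at most two lines.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V_2$ is not central, $V_1$ is the only invariant line in $V_2$.
Hence $[C,V_3]=V_1$.
If $[N,N]\cap V_2\subseteq V_1$, take $W=N$.

Otherwise $[N,N]\supseteq V_2$.
Let $K\in\A$ be Heisenberg.
As $\dim(K\cap N)\geq2$, Lemma \ref{lem basic}(c) shows that $K\subseteq N$ and $K\cap V_3\neq0$.
The non-zero ideal $K\cap V_3$ of $K$ contains $[K,K]$.
Thus $[N,N]$ contains an element of $V_3\setminus V_2$, and so $[N,N]\supseteq V_3$.
Put $P=N/V_3$.
Since $[N,N]$ is a quotient of $\Lambda^2P$ and $m\leq3$, we see that $m=3$ and that the bracket is an isomorphism $\Lambda^2P\to V_3$.
Let $W/V_3$ be the two-dimensional subspace of $P$ whose exterior square corresponds to $V_1$.
Then (a) holds.

Let $x\in C\setminus N$, and let $D$ be the nilpotent endomorphism of $P$ induced by $\ad x$.
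Under an identification $\Lambda^2P\cong P^*$, the derivation induced by $D$ is $-D^{t}$.
Its image corresponds to $[x,V_3]=V_1$.
Hence $D$ has rank one and $\ker D=W/V_3$.
In particular $[C,W]\subseteq V_3$, so $W$ is an ideal of $C$, and the bracket induces a linear map
\[
\mu\colon C/W\longrightarrow\Hom(W/V_3,\,V_3/V_1).
\]
The spaces $C/W$, $W/V_3$ and $V_3/V_1$ are two-dimensional, and $\mu(n)$ is invertible for $n\in N\setminus W$.
So $\det\mu$ is a non-zero quadratic form on $C/W$, and it vanishes on at most two lines.

Now let $K\in\A$ be a plane with $K\not\subseteq N$.
It has a basis $x,n$ with $x\notin N$ and $n\in N$, and $n\notin V_3$ by Lemma \ref{lem basic}(c).
From $[x,n]=0$ we get $n\in W$ and $\det\mu(x)=0$.
This proves (b) and (c).
\end{proof}

\section{Centralizers of dimension eight}\label{sec eight}

In this section we assume case (III) of Lemma \ref{lem three cases}.
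Choose an invariant subspace $V_4=V_3+\FF_pe$ of $N$ of dimension $4$.
It is abelian, and it is self-centralizing by \eqref{eq rank}.

\begin{lem}\label{lem central}
$[C,V_4]\subseteq V_2$.
\end{lem}

\begin{proof}
The subspace $[N,V_4]=[N,e]$ is a two-dimensional ideal contained in $V_3$.
An ideal containing an element of $V_3\setminus V_2$ contains $[C,u]=V_2$ as well, so $[N,e]=V_2$.
Choose a basis $z_1,z_2$ of $V_2$, and elements $n_i\in N$ and $x_i\in C$ with
\[
[n_i,e]=z_i,\qquad [x_i,u]=z_i\qquad(i=1,2).
\]
Since $[C,e]\subseteq V_3$, the Jacobi identity gives $[[C,N],e]=0$, so $[C,N]\subseteq V_4$.
Write
\begin{gather*}
[x_i,e]\equiv\alpha_iu,\qquad [n_1,n_2]\equiv ae+bu \pmod{V_2},\\
[x_i,n_j]\equiv\gamma_{ij}e \pmod{V_3}.
\end{gather*}
We must show that $\alpha_1=\alpha_2=0$.

We have $(a,b)\neq(0,0)$.
Otherwise the bracket would be a map $\Lambda^2(N/V_3)\to V_2$.
Its kernel would be non-zero and would consist of decomposable elements, contrary to Lemma \ref{lem basic}(b).

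The Jacobi identity for $x_i,n_1,n_2$ reads
\[
a[x_i,e]+bz_i=\gamma_{i2}z_1-\gamma_{i1}z_2 .
\]
If $a\neq0$ then $[x_i,e]\in V_2$, as required.
Suppose that $a=0$.
Then $b\neq0$ and
\[
\gamma_{11}=\gamma_{22}=0,\qquad\gamma_{12}=b,\qquad\gamma_{21}=-b .
\]
The element $n=[x_1,x_2]$ lies in $N$ and satisfies $[n,e]=\alpha_2z_1-\alpha_1z_2$.
Hence $n\equiv\alpha_2n_1-\alpha_1n_2$ modulo $V_4$, and so $[n,n_j]\equiv\alpha_jbu$ modulo $V_2$ for $j=1,2$.
On the other hand, modulo $V_2$,
\[
[n,n_j]=[x_1,[x_2,n_j]]-[x_2,[x_1,n_j]]
\equiv(\gamma_{2j}\alpha_1-\gamma_{1j}\alpha_2)u=-\alpha_jbu .
\]
Since $p$ is odd, $\alpha_j=0$.
\end{proof}

Set $A=V_4/V_2$ and $T=C/V_4$.
By Lemma \ref{lem central}, the adjoint action gives an injective map $T\to\Hom(A,V_2)$.
It is bijective because $\dim T=4$, and we use it to identify the two spaces.
Commutators in $C$ act trivially on $V_4$, so $[C,C]\subseteq V_4$.
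The bracket therefore induces an alternating map $\beta\colon T\times T\to A$, and the Jacobi identity becomes
\begin{equation}\label{eq jacobi}
\tau_1\beta(\tau_2,\tau_3)+\tau_2\beta(\tau_3,\tau_1)+\tau_3\beta(\tau_1,\tau_2)=0 .
\end{equation}
A subspace of $T$ is \emph{isotropic} if $\beta$ vanishes on it.
For $\tau\in T$ put $\tau^\perp=\ker\beta(\tau,-)$.
For a line $\ell\subset A$, let $T_\ell$ be the two-dimensional space of maps which vanish on $\ell$.
Let $V_\ell\subset V_4$ and $N_\ell\subset C$ be the preimages of $\ell$ and $T_\ell$.
Thus $V_\ell$ is an ideal of $C$ and $N_\ell$ is its centralizer.

\begin{lem}\label{lem T}
\begin{enumerate}
\item[(a)] No $T_\ell$ is isotropic.
\item[(b)] There is a line $\ell$ such that $\beta(T_\ell,T_\ell)\not\subseteq\ell$.
\item[(c)] If $\tau\in T$ is invertible, then $\tau^\perp$ is isotropic of dimension two.
\end{enumerate}
\end{lem}

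\begin{proof}
(a) If $T_\ell$ were isotropic, the bracket would be a map $\Lambda^2(N_\ell/V_\ell)\to V_2$ with $\dim N_\ell/V_\ell=3$.
A non-zero element of its kernel would contradict \eqref{eq rank}.

(b) Let $z_1,z_2$ be a basis of $V_2$, and define a quadratic map $q\colon A^*\to A$ by $q(f)=\beta(f\otimes z_1,f\otimes z_2)$.
By (a), $q(f)\neq0$ for $f\neq0$.
If (b) fails, the binary cubic form $f(q(f))$ vanishes at $p+1>3$ points of the projective line, so it is zero.
In dual coordinates this means that $q(f_1,f_2)=\lambda(f)\,(f_2,-f_1)$ for a linear form $\lambda$.
But $\lambda$ vanishes at some $f\neq0$.

(c) Clearly $\dim\tau^\perp\geq2$.
By \eqref{eq jacobi}, $\tau\beta(\tau',\tau'')=0$ for $\tau',\tau''\in\tau^\perp$, so $\tau^\perp$ is isotropic.
It remains to exclude an isotropic subspace $P$ of dimension three.
Choose $\sigma\in T\setminus P$ and let $g=\beta(\sigma,-)\colon P\to A$.
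By \eqref{eq jacobi}, $\tau'g(\tau'')=\tau''g(\tau')$ for all $\tau',\tau''\in P$.
So the elements of $\ker g$ vanish on $\im g$.
As $\ker g\neq0$, the map $g$ is not onto.
If $\im g$ is a line $\ell$, then $\ker g=T_\ell$ is isotropic.
If $g=0$, then all of $T$ is isotropic.
Both contradict (a).
\end{proof}

\section{The key lemmas}

We keep the notation of Section \ref{sec lie}, with $V_3$ chosen as in Lemma \ref{lem three cases}.
We will repeatedly use the following count: if $H_0$ is a hyperplane in $H$, then exactly $|H_0|$ lines of $H$ lie outside $H_0$.

\begin{lem}\label{lem key A}
$\A\succ\D_1$.
\end{lem}

\begin{proof}
Every subalgebra of dimension at least two contains a plane.
By Lemma \ref{lem weight}, it suffices to find a weight $w\geq0$ such that $w(K)\leq1$ for all $K\in\A$, with equality when $K$ is a plane.

\emph{Case} (I).
By \eqref{eq rank}, $\A$ contains no abelian subalgebra of dimension three.
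Hence $\A\subseteq\D_2$, and the constant weight $1/(p+1)$ will do.

\emph{Case} (II).
On $C/V_2$, give weight $1$ to the line $V_3/V_2$, and weight $1/p$ to every line outside $N/V_2$.
Let $K\in\A$ and apply Lemma \ref{lem basic}(c).
If $K\cap V_3\neq0$, then $K\subseteq N$ and $w(K)=1$.
Otherwise $\dim(K\cap N)\leq1$.
Then $w(K)=0$ if $K\subseteq N$, and $w(K)=|K\cap N|/p\leq1$ if $K\not\subseteq N$.
If $K$ is a plane, the second alternative holds and $w(K)=1$.

\emph{Case} (III).
Use the notation of Section \ref{sec eight} and choose $\ell$ as in Lemma \ref{lem T}(b).
Call $\tau\in T$ \emph{good} if it is invertible and $\tau^\perp\cap T_\ell=0$.
For such a $\tau$, let $k(\tau)\geq1$ be the number of lines in $\tau^\perp$ spanned by invertible maps.
By Lemma \ref{lem T}(c), every invertible $\tau'\in\tau^\perp$ has $\tau'^\perp=\tau^\perp$, so it is good and $k(\tau')=k(\tau)$.

On $C/V_\ell$, give weight $1$ to every line of $N_\ell/V_\ell$.
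Give weight $1/k(\tau)$ to every line whose image in $T$ is spanned by a good element $\tau$.

Let $K\in\A$.
Suppose first that $K$ contains an element whose image $\tau\in T$ is good.
Since $\tau$ is injective on $A$ and $K\cap V_2=0$, we have $K\cap V_4=0$.
So $K$ is abelian and embeds in $\tau^\perp$.
Thus $w(K)=1/k(\tau)$ if $\dim K=1$, and $w(K)=1$ if $\dim K=2$.

Suppose next that $K$ contains no such element.
By the choice of $\ell$, the algebra $N_\ell/V_\ell$ is Heisenberg with centre $V_4/V_\ell$.
Each of its subalgebras of dimension at least two contains the centre.
If the image of $K\cap N_\ell$ were such a subalgebra, $K$ would contain elements $a\in V_4\setminus V_\ell$ and $n\in N_\ell\setminus V_4$.
Then $[n,a]$ would be a non-zero element of $K\cap V_2$.
So that image has dimension at most one, and $w(K)\leq1$, with equality if $K\cap N_\ell\not\subseteq V_\ell$.

It remains to consider a plane $K$ with $K\cap N_\ell\subseteq V_\ell$.
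If $K\cap V_\ell\neq0$, then $K\subseteq N_\ell$ because $K$ is abelian.
This gives $K\subseteq V_\ell$, which is impossible since $K\cap V_2=0$.
Hence $K\cap N_\ell=0$, and $K$ maps isomorphically onto an isotropic subspace $\Pi\subset T$ with $\Pi\cap T_\ell=0$.

A two-dimensional space of singular $2\times2$ matrices has a common kernel or a common image.
In the first case it is some $T_{\ell'}$, which is not isotropic.
In the second case it meets $T_\ell$ non-trivially.
So $\Pi$ contains an invertible $\tau$.
Then $\tau^\perp=\Pi$, so $\tau$ is good, and $w(K)=1$ as shown above.
\end{proof}

If $V_2$ is not central, we remove the planes of $\A$ \emph{before} removing the lines of $V_2$.
This requires positivity on the larger family $\B$.
Let $\B'$ be the family of those $H\in\B$ which contain no plane belonging to $\A$.

\begin{lem}\label{lem key B}
Suppose that $C\neq L$, that \textup{(II)} holds, and that \textup{(I)} fails.
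Then $\B\succ\B'$.
\end{lem}

\begin{proof}
It suffices to find a weight $w$ on $C/V_2$ such that $\chi_w$ is positive definite on every $H\in\B$ and $w(K)=1$ for every plane $K\in\A$.
As $\chi_w$ vanishes outside $C$, positivity need only be checked for $H\subseteq C$.
If $c=0$, every plane in $\A$ meets $V_3$ by Lemma \ref{lem basic}(c), and we give weight $1$ to $V_3/V_2$.

Let $c=1$ and let $W$ be as in Lemma \ref{lem W}.
We first define a weight $\omega$ on $C/W$.
If $W=N$, then $C/W$ is a line and we give it weight $1$.
Otherwise $C/W$ is abelian of dimension two.
Choose three distinct lines $s_1,s_2,s_3$ in it, all different from $N/W$, such that the lines in Lemma \ref{lem W}(c) are among $s_1$ and $s_2$.
Set
\[
\omega(s_1)=\omega(s_2)=1,\qquad\omega(s_3)=-1 .
\]

In both cases the corresponding function $\psi=\chi_\omega$ is positive definite on $C/W$.
This is clear in the first case.
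In the second, $\psi=\varphi_{s_1}+\varphi_{s_2}-\varphi_{s_3}$, where $\varphi_s$ is the average of those linear characters of $C/W$ which are non-trivial on $s$.
A character which is non-trivial on $s_3$ is non-trivial on $s_1$ or on $s_2$, so all the coefficients of $\psi$ are non-negative.

Let $\pi\colon C/V_2\to C/W$ be the projection.
On $C/V_2$, give weight $1$ to $V_3/V_2$, and weight $\omega(\pi(\ell))/p$ to each line $\ell$ outside $W/V_2$.
The only line of $N/V_2$ with non-zero weight is $V_3/V_2$.
So $\chi_w$ is positive definite on every $H\subseteq N$, by Lemma \ref{lem weight}.
Also $w(K)=1$ for every plane $K\in\A$ contained in $N$, by Lemma \ref{lem basic}(c).
If a plane $K\in\A$ is not contained in $N$, then by Lemma \ref{lem W} it does not meet $V_3$ and it has exactly $p$ lines outside $W$, each of weight $1/p$.
Again $w(K)=1$.

Finally, let $H\in\B$ satisfy $H\subseteq C$ and $H\not\subseteq N$.
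Since $[C,V_3]=V_1$ and $H\cap V_1=0$, the subalgebra $H$ contains no element of $V_3\setminus V_2$.
So $E=\overline H\cap(W/V_2)$ embeds in $W/V_3$.
If $\dim E\geq2$, there are elements $a,b\in H\cap W$, independent modulo $V_3$, with $[a,b]\in V_2$.
By Lemmas \ref{lem basic}(b) and \ref{lem W}(a), $[a,b]$ spans $V_1$, which contradicts $H\in\B$.
Thus $\dim E\leq1$.
Writing $\one_E$ for the characteristic function of $E$, we have on $\overline H$
\[
\chi_w=\Bigl(\delta-\frac1p\,\one_E\Bigr)+\frac1p\,\psi\circ\pi .
\]
The first summand is $(1-1/p)\delta$ if $E=0$, and it is $(1-1/p)\varphi_E$ if $E$ is a line.
Both summands are therefore positive definite.
\end{proof}

\section{The main result}\label{sec main}

Theorem \ref{thm main} is a consequence of Lemma \ref{lem omega} and the following statement.

\begin{thm}\label{thm general}
Let $p$ be odd, and let $G$ be a finite $p$-group of rank four such that $\Omega(G)$ has exponent $p$ and class less than $p$.
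Then $|\Omega(G)|\leq p^9$ and $h(G)\leq5$.
Moreover, $h(G)\leq4$ if either
\begin{enumerate}
\item[(a)] $|\Omega(G)|\leq p^8$, or
\item[(b)] $G$ has a normal subgroup $V\cong(\mathbb{Z}/p)^2$ such that $C_G(V)$ contains no non-abelian subgroup of order $p^3$ and exponent $p$ which meets $V$ trivially.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor main}]
If $|G|\leq p^8$ then $G$ is not extremal.
If $Z(G)$ is not cyclic, we may choose $V_2$ inside $Z(G)$.
Then $L=C$ has dimension at most $8$ by Lemma \ref{lem basic}(d), so again $G$ is not extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
We use the notation of Section \ref{sec lie}, taking $V_2=V$ if (b) holds.
The bound on $|\Omega(G)|$ is Lemma \ref{lem basic}(d).
To bound $h(G)$ we apply Proposition \ref{prop tower}.
The steps below which are not taken from the key lemmas are justified by Lemma \ref{lem weight}.

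Weight $1$ on the line $V_1$ gives $\All\succ\B$.
Let $\B_C$ be the family of members of $\B$ contained in $C$.
If $C\neq L$, weight $1$ on the line $L/C$ gives $\B\succ\B_C$.
Weight $1$ on all the lines of $V_2$ gives $\B_C\succ\A$.
Together with Lemma \ref{lem key A} and \eqref{eq last steps}, this yields
\[
\All\succ\B\succ\B_C\succ\A\succ\D_1\succ\D_0 .
\]
Hence $h(G)\leq5$.
If $C=L$ then $\B=\B_C$, so one step can be omitted and $h(G)\leq4$.
Assume from now on that $C\neq L$.

Suppose that (I) holds, as it does under hypothesis (b).
Then $\A\subseteq\D_2$.
On $L$, give weight $1$ to the lines of $V_2$ and weight $1/p^2$ to the lines outside $C$.
Let $H\in\B$.
If $H\cap V_2\neq0$, then $w(H)=1$ by Lemma \ref{lem basic}(a).
Otherwise $H\cap C\in\A$ has dimension at most two.
So $\dim H\leq3$ and $w(H)\leq1$, with $w(H)=1$ if $\dim H=3$.
Thus
\[
\All\succ\B\succ\D_2\succ\D_1\succ\D_0,
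\]
and $h(G)\leq4$.

Suppose now that (I) fails and that (a) holds.
Then $\dim C\leq7$, which excludes (III).
So (II) holds, and $\B\succ\B'$ by Lemma \ref{lem key B}.
On $L$, give weight $1$ to the lines of $V_2$ and weight $1/p$ to the lines outside $C$.
Let $H\in\B'$.
If $H\cap V_2\neq0$, then $w(H)=1$ as before.
Otherwise $H\cap C$ belongs to $\A$ and contains no plane, so it has dimension at most one.
Then $\dim H\leq2$ and $w(H)\leq1$, with $w(H)=1$ if $\dim H=2$.
We obtain
\[
\All\succ\B\succ\B'\succ\D_1\succ\D_0,
\]
and again $h(G)\leq4$.
\end{proof}

\begin{remark}\label{rem extremal}
Conditions (a) and (b) can both fail.
Let $p\geq7$, and let $L$ have basis $t,g_1,g_2,b_1,b_2,a_1,a_2,v,z$, with non-zero brackets
\[
[t,v]=[a_i,b_i]=z,\quad [g_i,t]=b_i,\quad [g_i,b_i]=a_i,\quad [g_i,a_i]=v\qquad(i=1,2).
\]
This is the semidirect product of a seven-dimensional Heisenberg algebra with two commuting derivations $g_1,g_2$.
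It has class $5$, so it corresponds to a group $G$ of order $p^9$ and exponent $p$.
Its second centre is $V_2=\langle v,z\rangle$, which is therefore its only two-dimensional ideal.
The centralizer $C$ is spanned by the basis elements other than $t$.
It contains the Heisenberg algebra $\langle g_1-g_2,\ b_1-b_2,\ a_1+a_2\rangle$, which meets $V_2$ trivially.

To see that $G$ has rank four, let $B$ be an abelian subalgebra.
Replacing $B$ by $(B\cap C)+V_2$ does not decrease its dimension, so we may assume $V_2\subseteq B\subseteq C$.
The image of $B$ in $\langle g_1,b_1\rangle\oplus\langle g_2,b_2\rangle$ projects to a subspace of dimension at most one in each summand.
If this image has dimension $d$, its centralizer in $\langle a_1,a_2\rangle$ has dimension at most $2-d$.
Hence $\dim B\leq4$, and $\langle a_1,a_2,v,z\rangle$ attains the bound.
We do not know whether $h(G)\leq4$ for this group.
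\end{remark}

\end{document}
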